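\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{remarks}[lemma]{REMARKS}
\newtheorem{example}[lemma]{EXAMPLE}

\newcommand{\real}{\mathbb R}
\newcommand{\reald}{{\mathbb R^d}}
\newcommand{\nat}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dist}{\operatorname{dist}}

\title{Semipolar sets of stable-like processes are polar\\ unless a drift dominates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathfrak X$ be a Hunt process on $\reald$ with a bounded drift, no diffusion part, and a jump kernel $n(x,y)$ which, for small jumps $y$, is comparable to $|y|^{-d-\alpha(x)}$, where $\sup\alpha<2$. Drift, kernel and order are only assumed to be Borel measurable, and the kernel need not have any symmetry.

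We prove that $\mathfrak X$ satisfies Hunt's hypothesis (H), that is, every semipolar set is polar, provided the natural drift vanishes where $\alpha<1$. For upper semicontinuous $\alpha$ this condition, up to a set of potential zero, is also necessary. So the alternative conjectured by Getoor, which has recently been shown to fail for general L\'evy processes, holds for stable-like processes. The proof has two parts:

1. A sharp series test for (H), which compares the intensity of jumps of size $2^{-k}$ with the rate at which balls of that size are left. It allows the drift to prevail at all small scales.

2. An estimate for the number of jumps which skip a scale, based on the Hardy--Littlewood maximal inequality.

We also decide (H) for stochastic equations with measurable coefficients driven by isotropic unimodal pure jump L\'evy processes.
\end{abstract}

\section{Main results}

Let $b\colon\reald\to\reald$ and $n\colon\reald\times(\reald\setminus\{0\})\to[0,\infty)$ be Borel measurable, $d\ge1$. We suppose throughout that $b$ and $x\mapsto\int(1\wedge|y|^2)\,n(x,y)\,dy$ are bounded and that $\int n(x,y)\,dy=\infty$ for every $x$. For $f\in\mathcal C_b^2(\reald)$, let
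\[
 Lf(x):=b(x)\cdot\nabla f(x)+\int\bigl(f(x+y)-f(x)-1_{\{|y|<1\}}\,y\cdot\nabla f(x)\bigr)\,n(x,y)\,dy .
\]
At points $x$ with $\int_{|y|<1}|y|\,n(x,y)\,dy<\infty$, the jumps need no compensation, and the \emph{natural drift} is
\[
 b_0(x):=b(x)-\int_{|y|<1}y\,n(x,y)\,dy .
\]

Let $\mathfrak X=(\Omega,\mathfrak M,\mathfrak M_t,X_t,\theta_t,P^x)$ be a conservative Hunt process on $\reald$, with Borel measurable transition function, such that
\begin{equation}\label{mp}
 f(X_t)-\int_0^tLf(X_s)\,ds\quad\text{is a $P^x$-martingale for all $f\in\mathcal C_b^2(\reald)$, $x\in\reald$.}
\end{equation}
Constructions of such processes can be found in \cite{Ba,Ku}. We do not assume that (\ref{mp}) determines $\mathfrak X$.

For a nearly Borel set $A$, we put
\[
 D_A:=\inf\{t\ge0\colon X_t\in A\},\qquad T_A:=\inf\{t>0\colon X_t\in A\},
\]
and $\reg(A):=\{x\colon P^x[T_A=0]=1\}$. The set $A$ is \emph{thin} at $x$ if $x\notin\reg(A)$, and \emph{totally thin} if $\reg(A)=\emptyset$. It has \emph{potential zero} if $E^x\int_0^\infty1_A(X_t)\,dt=0$ for every $x$. Subsets of countable unions of totally thin sets are called \emph{semipolar}, and subsets of sets $A$ with $T_A=\infty$ almost surely are called \emph{polar}. \emph{Hunt's hypothesis} is the statement
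\begin{itemize}
\item[(H)] Every semipolar set is polar.
\end{itemize}
A bounded $1$-excessive function $u$ is \emph{regular} if $u(X_{T_m})\to u(X_T)$ almost surely on $[T<\infty]$, whenever stopping times $T_m$ increase to $T$.

We write $f\approx g$ if $c^{-1}g\le f\le cg$ for some constant $c\ge1$. Our aim is the following answer to the question of which stable-like processes satisfy (H).

\begin{theorem}\label{main}
Let $\alpha\colon\reald\to[0,2)$ be Borel measurable, $\sup\alpha<2$, and
\begin{equation}\label{stable}
 n(x,y)\approx|y|^{-d-\alpha(x)},\qquad x\in\reald,\ 0<|y|<1 .
\end{equation}
Consider the following statements:
\begin{itemize}
\item[\rm(1)] Every semipolar set is polar.
\item[\rm(2)] Every bounded $1$-excessive function is regular.
\item[\rm(3)] The set $\{\alpha<1,\ b_0\ne0\}$ has potential zero.
\end{itemize}
Then {\rm(3)} implies {\rm(1)} and {\rm(2)}. If $\alpha$ is upper semicontinuous, all three statements are equivalent.
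\end{theorem}

\begin{remarks}
1. Statement (3) holds for every bounded drift if $\alpha\ge1$. It holds for every order function if $b=0$ and $n(x,-y)=n(x,y)$. If $\alpha$ and $b_0$ are continuous, it says that $b_0=0$ on $\{\alpha<1\}$.

2. For every Borel set $A$, the set $A\setminus\reg(A)$ is semipolar \cite[II.3.3]{BG}. So (1) contains Kellogg's theorem for $\mathfrak X$: the irregular boundary points of any open set form a polar set.
\end{remarks}

For processes in duality, (H) is equivalent to the bounded maximum principle and to several other principles of potential theory, among them a version of (2); see \cite[Chapter VI]{BG}, \cite{Fi90} and the survey \cite{HS}. Deciding it in the absence of symmetry is an old problem. Getoor conjectured that, among L\'evy processes, only extreme cases like uniform motion violate (H). It holds under the sector condition of Kanda and Forst \cite{Ka,Fo} and under the weaker conditions in \cite{Ra,HSZ}, given resolvent densities. It fails if the paths have bounded variation and the drift is not zero \cite{HSW}. These results cover the translation invariant case of Theorem \ref{main}. Very recently, Sun \cite{Su1,Su2} has constructed L\'evy processes without drift which violate (H). So some structure of the kernel is needed.

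If the coefficients depend on $x$, the Fourier methods of these papers are not available. The main tool has been the theorem of Silverstein \cite{Si}, extended to semi-Dirichlet forms by Fitzsimmons \cite{Fi01}, by which semipolar sets are avoided from almost every starting point. Fukushima and Uemura \cite{FU} and Schilling and Wang \cite{SW} associate such forms with stable-like operators under H\"older type conditions on $\alpha$. Other criteria rely on subordination \cite{GR}, on an absolutely continuous change of measure \cite{HSW}, or on a Green function with the triangle property \cite{HN16}. We know of no earlier result deciding (H) for the class (\ref{stable}) with measurable kernels, even for constant order. For $\alpha=1$, the sector condition fails already for constant coefficients, since an asymmetric kernel produces a drift of size $\log(1/r)$ at scale $r$.

We shall derive the sufficiency of (3) from a general test. For $0<r<1$, let
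\[
 b_r(x):=b(x)-\int_{r\le|y|<1}y\,n(x,y)\,dy,\qquad
 h(x,r):=\frac{|b_r(x)|}r+\int\Bigl(1\wedge\frac{|y|^2}{r^2}\Bigr)n(x,y)\,dy .
\]
Thus $h$ is Pruitt's function \cite{Pr}. Further, let $r_k:=2^{-k}$ for $k\in\nat=\{1,2,\dots\}$.

\begin{theorem}\label{test}
Suppose that $L$ has the following two properties.
\begin{itemize}
\item[\rm(M)] Monotonicity: There is $\kappa\in(0,1]$ such that $n(x,y')\ge\kappa\,n(x,y)$, whenever $x\in\reald$, $0<|y|<1$, $0<t\le1/2$ and $|y'-(1-t)y|<\kappa t|y|$.
\item[\rm(D)] Divergence: There are real numbers $w_k\ge0$ with $\sum_kw_k=\infty$ and a Borel set $Z$ of potential zero such that
\begin{equation}\label{weights}
 n(x,y)\ge w_k\,r_k^{-d}\,h(x,r_k)\qquad\text{for all $k\in\nat$, $x\notin Z$ and $0<|y|\le r_k$.}
\end{equation}
\end{itemize}
Then every semipolar set is polar, and every bounded $1$-excessive function is regular.
\end{theorem}

Property (M) holds if the functions $n(x,\cdot)$ are uniformly comparable to radially decreasing functions. In Theorem \ref{main} the weights are $w_k=c/k$. No summable sequence suffices (Example \ref{sharp}).

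The proof uses neither a dual process nor a Green function nor a Harnack inequality. If (H) fails, the process can run continuously through some set $A$ into a point $z$ at which $A$ is thin. This is excluded by the following observations:
\begin{itemize}
\item The scales at which $A$ is not sparse near $z$ have finite total weight. Otherwise the process starting at $z$ would jump into $A$ at once.
\item The scales at which $A$ is sparse, and which the path traverses on its way to $z$, have finite total weight. Otherwise it would have jumped out of $A$ earlier.
\item Only finitely many of the sparse scales are skipped by jumps.
\end{itemize}
Estimating hitting probabilities by single jumps is a standard method, see Bass and Levin \cite{BL}. The second observation is related to the proofs by Bogdan \cite{Bo} and Wu \cite{Wu} that a symmetric stable process leaves a domain with thick complement by a jump.

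Let us state one more consequence of Theorem \ref{test}.

\begin{corollary}\label{sde}
Let $(Y_t)$ be an isotropic L\'evy process on $\reald$ without Gaussian part whose L\'evy measure is infinite and has a radially decreasing density. Let $\mathfrak X$ be a Hunt process which is a weak solution of
\[
 dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dY_t,
\]
where $b$, $\sigma$ and $\sigma^{-1}$ are bounded and Borel measurable. Then {\rm(H)} holds if and only if $(Y_t)$ has unbounded variation or $\{b\ne0\}$ has potential zero.
\end{corollary}

Section \ref{prelim} collects two estimates and two reductions. Theorem \ref{test} is proved in Section \ref{series} and applied to (\ref{stable}) in Section \ref{order}. The necessity of (3) is shown in Section \ref{converse}. Section \ref{unimodal} treats general unimodal kernels and Corollary \ref{sde}.

\section{Preliminaries}\label{prelim}

We denote open balls by $B(x,r)$ and the Lebesgue measure of a set $A$ by $|A|$. The letter $C$ stands for finite constants which depend only on $d$ and $L$ and may change from line to line.

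From the general theory we need the following facts. For a nearly Borel set $A$, we have $X_{T_A}\in A\cup\reg(A)$ almost surely on $[T_A<\infty]$, and
\[
 v_A(x):=E^x(e^{-T_A})
\]
is $1$-excessive. Every $1$-excessive function $u$ is nearly Borel measurable, and $t\mapsto u(X_t)$ is almost surely right continuous with left limits. See \cite[I.11.4 and Section II.2]{BG}.

By (\ref{mp}) and \cite[II.2.42]{JS}, the process is a semimartingale with characteristics $\int_0^tb(X_s)\,ds$, $0$ and $n(X_{s-},y)\,dy\,ds$, relative to the truncation $y1_{\{|y|<1\}}$. Hence, for all Borel functions $F\ge0$ vanishing on the diagonal and all stopping times $T$,
\begin{equation}\label{levy}
 E^x\sum_{0<s\le T}F(X_{s-},X_s)=E^x\int_0^T\!\!\int F(X_s,X_s+y)\,n(X_s,y)\,dy\,ds .
\end{equation}
For a Borel set $A$, let $N(x,A):=\int1_A(x+y)\,n(x,y)\,dy$. At most one jump during $(0,T_A]$ ends in $A$. Therefore
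\begin{equation}\label{one}
 E^x\int_0^{T_A}N(X_s,A)\,ds\le1 .
\end{equation}

We define
\[
 \rho_k:=r_k/32\qquad\text{and}\qquad\tau_k:=\inf\{t\ge0\colon|X_t-X_0|\ge\rho_k\},\qquad k\in\nat .
\]
The next inequality is a stopped form of Pruitt's estimate (cf.\ \cite{Pr,Sc}).

\begin{lemma}\label{pruitt}
Let $x\in\reald$. Then $\tau_k\downarrow0$ $P^x$-a.s. Moreover, for all stopping times $T$ and $k\in\nat$,
\[
 P^x[\tau_k\le T,\ \tau_k<\infty]\le C\,E^x\int_0^{T\wedge\tau_k}h(X_s,r_k)\,ds .
\]
\end{lemma}

\begin{proof}
Let $A:=\reald\setminus\{x\}$. Then $\tau_k\downarrow T_A$ and $X_s=x$ for $s<T_A$, $P^x$-a.s. Since $N(x,A)=\infty$, (\ref{one}) forces $T_A=0$.

Fix $\varphi\in\mathcal C_b^2(\reald)$ with $0\le\varphi\le1$, $\varphi(0)=0$ and $\varphi=1$ outside $B(0,1/32)$. Let $r:=r_k$ and $f:=\varphi((\cdot-x)/r)$. Since
\[
 Lf(p)=b_r(p)\cdot\nabla f(p)+\int\bigl(f(p+y)-f(p)-1_{\{|y|<r\}}\,y\cdot\nabla f(p)\bigr)\,n(p,y)\,dy,
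\]
Taylor's formula gives $|Lf|\le C\,h(\cdot,r)$. By optional stopping in (\ref{mp}),
\[
 P^x[\tau_k\le T\wedge t]\le E^xf(X_{\tau_k\wedge T\wedge t})\le C\,E^x\int_0^{T\wedge\tau_k}h(X_s,r)\,ds .
\]
It remains to let $t\to\infty$.
\end{proof}

Our first reduction uses sets which are strictly thin in the sense of Mertens \cite{Me}. The visits to such a set are controlled by a geometric series, as in \cite[Section II.3]{BG} and \cite[Proposition 4.1]{HN18}.

\begin{lemma}\label{jumps}
Suppose that every bounded $1$-excessive function is regular, and let $F$ be semipolar. Then, almost surely, there is no $t>0$ with $X_{t-}=X_t\in F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is totally thin. Then $v_F<1$, so $F$ is the union of the sets $F\cap\{v_F\le1-1/m\}$, $m\in\nat$. Hence we may also assume that $v_F\le\eta$ on $F$ for some $\eta<1$.

Let $R_1:=T_F$ and $R_{i+1}:=R_i+T_F\circ\theta_{R_i}$. Almost surely on $[R_i<\infty]$, we have $X_{R_i}\in F$ and $R_i<R_{i+1}$. By the strong Markov property, $E^x(e^{-R_{i+1}})\le\eta\,E^x(e^{-R_i})$. So $R_i\uparrow\infty$, and the finite $R_i$ are all the times $t>0$ with $X_t\in F$. By the strong Markov property again, it suffices to prove that
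\[
 P^x[T_F<\infty,\ X_{T_F-}=X_{T_F}]=0\qquad\text{for every }x .
\]

Suppose that this fails for some $x$. Then there are a compact $K\subset F$ and $q>0$ such that $[q<T_F<\infty,\ X_{T_F-}=X_{T_F}\in K]$ has positive probability. Let
\[
 T:=D_K\qquad\text{and}\qquad\Lambda:=[0<T<\infty,\ X_{T-}=X_T].
\]
By the Markov property at time $q$, there exists $z\notin K$ with $P^z(\Lambda)>0$.

Let $T_m$ be the entry time of $\{\dist(\cdot,K)\le1/m\}$. By quasi-left continuity, $T_m\uparrow T$ $P^z$-a.s. On $\Lambda$ we have $T_m<T$ for every $m$. So, by martingale convergence,
\[
 e^{-T_m}v_K(X_{T_m})=E^z(e^{-T}\mid\mathfrak M_{T_m})\to e^{-T}\qquad\text{$P^z$-a.s.\ on }\Lambda .
\]
Thus $v_K(X_{T_m})\to1$ on $\Lambda$, whereas $v_K(X_T)\le v_F(X_T)\le\eta$. This contradicts the regularity of $v_K$.
\end{proof}

\begin{lemma}\label{regular}
Suppose that, for every Borel set $A$ and every $x\in A$, the exit time $T:=D_{A^c}$ satisfies
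\begin{equation}\label{exit}
 P^x[\,0<T<\infty,\ X_{T-}=X_T\notin A\cup\reg(A)\,]=0 .
\end{equation}
Then every bounded $1$-excessive function $u$ is regular.
\end{lemma}

\begin{proof}
Fix $x$ and stopping times $T_m\uparrow T$. The process $U_t:=e^{-t}u(X_t)$, with $U_\infty:=0$, is a bounded right continuous supermartingale. Hence $U^*:=\lim_mU_{T_m}$ satisfies $U^*\ge E^x(U_T\mid\mathfrak G)$, where $\mathfrak G$ is generated by all $\mathfrak M_{T_m}$. By quasi-left continuity, $U_T$ is almost surely equal to a $\mathfrak G$-measurable variable. So $U^*\ge U_T$, and we have to show that equality holds.

Almost surely on $[U^*>U_T]$, we have $T_m<T<\infty$ for all $m$, hence $X_{T-}=X_T$ and $\lim_{t\uparrow T}u(X_t)>u(X_T)$. If this event has positive probability, there are rationals $a,q>0$ such that, with positive probability,
\begin{equation}\label{drop}
 q<T<\infty,\qquad u(X_t)>a\ \text{ for }q\le t<T,\qquad X_{T-}=X_T\in\{u<a\}.
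\end{equation}
Choose a Borel set $A\subset\{u>a\}$ such that $P^x$-almost no path meets $\{u>a\}\setminus A$. On the event (\ref{drop}), almost surely $X_q\in A$ and $T=q+D_{A^c}\circ\theta_q$. By the right continuity of $u(X_t)$, the set $\{u<a\}$ does not meet $A\cup\reg(A)$. So the Markov property at time $q$ leads to a contradiction with (\ref{exit}).
\end{proof}

\section{The series test}\label{series}

In this section we assume (M) and (D). We fix a Borel set $A$ and define
\[
 \ve:=\tfrac12\,|B(0,\kappa/8)|,\qquad G_k:=\{z\in\reald\colon|A\cap B(z,r_k/2)|\le\ve r_k^d\},\quad k\in\nat .
\]
The closed set $G_k$ consists of the points near which $A$ is sparse at scale $r_k$. Note that $2\ve\le|B(0,1/2)|$.

\begin{lemma}\label{kick}
Let $E$ be a Borel set, $p\notin Z$, and let $I$ be the set of all $k\in\nat$ with $|E\cap B(p,r_k)|\ge\ve r_k^d$. Then
\[
 \sum_{k\in I}w_k\,h(p,r_k)\le C\,N(p,E).
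\]
\end{lemma}

\begin{proof}
Choose $m\in\nat$ with $|B(0,2^{-m})|\le\ve/2$ and let $V_k:=B(p,r_k)\setminus B(p,r_{k+m})$. If $k\in I$, then $|E\cap V_k|\ge\ve r_k^d/2$. By (\ref{weights}), this gives $N(p,E\cap V_k)\ge(\ve/2)\,w_kh(p,r_k)$. No point lies in more than $m$ of the sets $V_k$, so $C=2m/\ve$ will do.
\end{proof}

We first consider the process starting at a point where $A$ is thin.

\begin{proposition}\label{forward}
If $A$ is thin at $z$, then $\sum_{k\colon z\notin G_k}w_k<\infty$.
\end{proposition}

\begin{proof}
Let $X_0=z$. If $z\notin G_k$ and $s<\tau_k$, then $B(X_s,r_k)$ contains $B(z,r_k/2)$, and hence $|A\cap B(X_s,r_k)|\ge\ve r_k^d$. Since $Z$ has potential zero, Lemmas \ref{pruitt} and \ref{kick} and (\ref{one}) yield
\begin{align*}
 \sum_{k\colon z\notin G_k}w_k\,P^z[\tau_k\le T_A,\ \tau_k<\infty]
 &\le C\,E^z\int_0^{T_A}\sum_{k\colon z\notin G_k}1_{[s<\tau_k]}\,w_kh(X_s,r_k)\,ds\\
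 &\le C\,E^z\int_0^{T_A}N(X_s,A)\,ds\le C .
\end{align*}
The probabilities on the left tend to $1$, since $\tau_k\downarrow0$ and $T_A>0$ $P^z$-a.s.
\end{proof}

A path approaching a point may avoid a scale by jumping over it. To control this, let us call a pair $(p,q)\in\reald\times\reald$ a \emph{leap} if, for some $k\in\nat$,
\begin{equation}\label{leap}
 r_k/4\le|q-p|<1\qquad\text{and}\qquad|A\cap B(q,r_k/4)|\le\ve r_k^d .
\end{equation}
The leaps form a Borel set. The following lemma is the only place where (M) is used.

\begin{lemma}\label{maximal}
For every $p\in\reald$, the set $W:=\{q\colon(p,q)\text{ is a leap}\}$ satisfies
\[
 N(p,W)\le C\,N(p,A^c).
\]
\end{lemma}

\begin{proof}
Let $g(q):=n(p,q-p)$ for $q\ne p$. For $\lambda>0$, we put
\[
 W_\lambda:=W\cap\{g>\lambda\}\qquad\text{and}\qquad E_\lambda:=A^c\cap\{g>\kappa\lambda\}.
\]
Let $q\in W_\lambda$, choose $k$ as in (\ref{leap}), and let $y:=q-p$ and $t:=r_k/(8|y|)$. Then $t\le1/2$. The ball
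\[
 B':=B(q-ty,\kappa t|y|)=B(q-ty,\kappa r_k/8)
\]
is contained in $B(q,r_k/4)$ and has measure $2\ve r_k^d$. By (\ref{leap}), $|B'\setminus A|\ge\ve r_k^d$. By (M), $B'\setminus A\subset E_\lambda$. So the Hardy--Littlewood maximal function of $1_{E_\lambda}$ is at least $\ve/|B(0,1/4)|$ at $q$.

The weak type $(1,1)$ inequality now shows that $|W_\lambda|\le C|E_\lambda|$. Therefore
\[
 N(p,W)=\int_0^\infty|W_\lambda|\,d\lambda\le C\int_0^\infty|E_\lambda|\,d\lambda=C\kappa^{-1}N(p,A^c).\qedhere
\]
\end{proof}

\begin{proposition}\label{backward}
Let $x\in A$, $T:=D_{A^c}$ and $\Lambda:=[0<T<\infty,\ X_{T-}=X_T\notin A]$. Then
\[
 \sum_{k\colon X_T\in G_k}w_k<\infty\qquad\text{$P^x$-a.s.\ on }\Lambda .
\]
\end{proposition}

\begin{proof}
Since $x\in A$, we have $T=T_{A^c}$ $P^x$-a.s. So (\ref{one}) reads
\begin{equation}\label{budget}
 E^x\int_0^TN(X_s,A^c)\,ds\le1 .
\end{equation}

(a) Let $S_k$ be the entry time of the closed set $\{\dist(\cdot,G_k)\le10\rho_k\}$, and let
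\[
 S_k':=S_k+\tau_k\circ\theta_{S_k},\qquad\Omega_k:=[S_k'\le T,\ S_k'<\infty].
\]
Then $\Omega_k\subset[S_k<T]$, and $T=S_k+T\circ\theta_{S_k}$ on $[S_k<T]$. By the strong Markov property and Lemma \ref{pruitt},
\[
 P^x(\Omega_k)\le C\,E^x\int_0^T1_{[S_k\le s<S_k']}\,h(X_s,r_k)\,ds .
\]
If $S_k\le s<S_k'$, then $\dist(X_s,G_k)\le11\rho_k<r_k/2$. So $B(X_s,r_k)$ contains a ball of radius $r_k/2$ with center in $G_k$, and hence
\[
 |A^c\cap B(X_s,r_k)|\ge(|B(0,1/2)|-\ve)\,r_k^d\ge\ve r_k^d .
\]
By Lemma \ref{kick} with $E:=A^c$ and (\ref{budget}), we obtain $\sum_kw_kP^x(\Omega_k)\le C$. In particular,
\begin{equation}\label{crossings}
 \sum_kw_k1_{\Omega_k}<\infty\qquad P^x\text{-a.s.}
\end{equation}

(b) Let $\Sigma$ be the set of all $s\in(0,T)$ such that $(X_{s-},X_s)$ is a leap or $|X_s-X_{s-}|\ge1$. By (\ref{levy}), Lemma \ref{maximal} and (\ref{budget}), the expected number of leaps up to time $T$ is finite. A path has only finitely many jumps of length at least $1$ in a bounded time interval. So $\Sigma$ is finite $P^x$-a.s.\ on $[T<\infty]$.

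(c) Fix a path in $\Lambda$ which starts at $x$, satisfies (\ref{crossings}), and for which $\Sigma$ is finite. Let $z:=X_T$. The points $x$ and $X_s$, $s\in\Sigma$, lie in $A$, while $z$ does not. So there is $k_0$ such that each of these points has a distance greater than $10\rho_{k_0}$ from $z$.

Let $k\ge k_0$ and $z\in G_k$. We claim that the path belongs to $\Omega_k$. By (\ref{crossings}), this will finish the proof. Let
\[
 s:=\inf\{t\ge0\colon|X_t-z|\le10\rho_k\}.
\]
Then $0<s<T$, since $|x-z|>10\rho_k$ and $X_{T-}=z$. Moreover,
\[
 |X_s-z|\le10\rho_k\le|X_{s-}-z| .
\]
In particular, $s\notin\Sigma$ and $S_k\le s$.

Assume that $|X_s-z|<2\rho_k$. Then $|X_s-X_{s-}|>8\rho_k=r_k/4$ and $B(X_s,r_k/4)\subset B(z,r_k/2)$. Since $z\in G_k$, the jump at time $s$ is a leap or has length at least $1$. This is impossible, because $s\notin\Sigma$.

Hence $|X_s-X_T|\ge2\rho_k$. So at least one of the points $X_s$, $X_T$ has a distance at least $\rho_k$ from $X_{S_k}$. As $S_k\le s<T$, it follows that $S_k'\le T$, as claimed.
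\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Since $\sum_kw_k=\infty$, Propositions \ref{forward} and \ref{backward} show that $X_T\in\reg(A)$ almost surely on $\Lambda$. This is (\ref{exit}). By Lemma \ref{regular}, every bounded $1$-excessive function is regular.

Next, let $A$ be a Borel set with $|A|>0$ and let $z$ be a point of density of $A$. Then $z\notin G_k$ for all large $k$, and hence $z\in\reg(A)$, by Proposition \ref{forward}. Nearly Borel sets are Lebesgue measurable, so it follows that totally thin sets have Lebesgue measure zero.

Consequently, every semipolar set $F$ is contained in a Borel set of Lebesgue measure zero. By (\ref{levy}), almost surely no jump ends in that set. By Lemma \ref{jumps}, $F$ is not visited at any other time $t>0$ either. Applying this to a countable union of totally thin sets covering $F$, we conclude that $F$ is polar.
\end{proof}

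\section{Kernels of variable order}\label{order}

We now prove that (3) implies (1) and (2) in Theorem \ref{main}. The points $y'$ in (M) satisfy $0<|y'|<|y|$. So (\ref{stable}) implies (M) for a sufficiently small $\kappa$. Property (D) will follow from the next estimate, which is uniform as $\alpha(x)$ passes through $1$.

\begin{lemma}\label{log}
Assume {\rm(\ref{stable})} and let $Z:=\{\alpha<1,\ b_0\ne0\}$. Then
\[
 h(x,r)\le C\,r^{-\alpha(x)}\log(1/r)\qquad\text{for all $x\notin Z$ and $0<r\le1/2$.}
\]
\end{lemma}

\begin{proof}
Let $a:=\alpha(x)$ and $\ell:=\log(1/r)\ge\log2$. Since $\sup\alpha<2$,
\[
 \int\Bigl(1\wedge\frac{|y|^2}{r^2}\Bigr)n(x,y)\,dy
 \le C\Bigl(r^{-2}\int_0^rs^{1-a}\,ds+\int_r^1s^{-a}\,\frac{ds}s+1\Bigr)\le C\,r^{-a}\ell .
\]
It remains to show that $|b_r(x)|\le C\,r^{1-a}\ell$.

If $(1-a)\ell\le1$, which includes the case $a\ge1$, then $s^{1-a}\le e\,r^{1-a}$ for all $s\in[r,1]$. Hence
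\[
 |b_r(x)|\le C\Bigl(1+\int_r^1s^{1-a}\,\frac{ds}s\Bigr)\le C\,r^{1-a}\ell .
\]
If $(1-a)\ell>1$, then $a<1$ and $b_0(x)=0$. Hence
\[
 |b_r(x)|=\Bigl|\int_{|y|<r}y\,n(x,y)\,dy\Bigr|\le C\,\frac{r^{1-a}}{1-a}\le C\,r^{1-a}\ell .\qedhere
\]
\end{proof}

By (\ref{stable}) and Lemma \ref{log}, there is $c>0$ such that (\ref{weights}) holds with $w_k:=c/k$. If $Z$ has potential zero, Theorem \ref{test} applies and yields (1) and (2).

\section{The necessity of the drift condition}\label{converse}

The following result needs neither (M) nor (D). For L\'evy processes, the failure of (H) in this situation was shown in \cite{HSW}.

\begin{proposition}\label{drift}
Let $V$ be an open set on which $x\mapsto\int_{|y|<1}|y|\,n(x,y)\,dy$ is bounded. Suppose that $V\cap\{b_0\ne0\}$ does not have potential zero. Then some hyperplane contains a semipolar Borel set which is not polar, and some bounded $1$-excessive function is not regular.
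\end{proposition}

\begin{proof}
We indicate coordinates by superscripts. We may assume that $V':=V\cap\{b_0^1\ne0\}$ does not have potential zero. Let $\tau:=D_{V^c}$. By right continuity, the intervals $[q,q+\tau\circ\theta_q)$ with rational $q\ge0$ cover all but countably many of the times which the path spends in $V$. So there is $x\in V$ with
\begin{equation}\label{time}
 P^x\Bigl[\int_0^\tau1_{V'}(X_t)\,dt>0\Bigr]>0 .
\end{equation}
By (\ref{levy}), the jumps up to any time $t<\tau$ are absolutely summable. Hence the canonical representation \cite[II.2.34]{JS} becomes
\[
 X_t=x+\int_0^tb_0(X_s)\,ds+\sum_{0<s\le t}(X_s-X_{s-}),\qquad t<\tau .
\]
A pure jump function of bounded variation has derivative zero almost everywhere. So $P^x$-almost every path has the derivative $b_0(X_t)$ at almost every $t<\tau$.

Let $\Gamma$ be the event that $t\mapsto X_t^1$ has a finite right derivative at $0$ which is not zero. By right continuity, this derivative can be computed along rational $t$. So $z\mapsto P^z(\Gamma)$ is Borel measurable. By Blumenthal's zero-one law, it is the indicator function of a set $Q$. For $c\in\real$, let
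\[
 Q_c:=\{z\in Q\colon z^1=c\}.
\]
Starting in $Q_c$, the process stays off the hyperplane $\{z^1=c\}$ for all sufficiently small $t>0$. Hence $Q_c=Q_c\setminus\reg(Q_c)$, and $Q_c$ is semipolar by \cite[II.3.3]{BG}.

By the Markov property, $1_\Gamma\circ\theta_t=1_Q(X_t)$ $P^x$-a.s.\ for every $t$. Let $I$ be the random set of all $t>0$ such that $X_t\in Q$, the path is differentiable at $t$, and the derivative of $X^1$ at $t$ is not zero. By (\ref{time}) and Fubini's theorem, $|I|>0$ with positive probability.

The set $I$ is a countable union of sets on each of which $|X_s^1-X_t^1|\ge|s-t|/m$ for some $m\in\nat$. Lipschitz maps preserve null sets. So $\{X_t^1\colon t\in I\}$ is not a null set whenever $|I|>0$. Now consider
\[
 \{(\omega,c)\colon X_{t-}(\omega)=X_t(\omega)\in Q_c\text{ for some }t>0\}.
\]
Being the projection along $t$ of a measurable set, this set is measurable for the completed product of $P^x$ and Lebesgue measure. We have just seen that it is not a null set. By Fubini's theorem, there exists $c$ such that, with positive probability, $X_{t-}=X_t\in Q_c$ for some $t>0$. Thus $Q_c$ is not polar, and the last assertion follows from Lemma \ref{jumps}.
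\end{proof}

To finish the proof of Theorem \ref{main}, let $\alpha$ be upper semicontinuous and suppose that (3) fails. The sets $V_m:=\{\alpha<1-1/m\}$ are open, and their union is $\{\alpha<1\}$. So one of them satisfies the assumptions of Proposition \ref{drift}. Hence both (1) and (2) fail.

Proposition \ref{drift} also shows that the divergence required in (D) cannot be weakened.

\begin{example}\label{sharp}
Let $w_k\ge0$ with $\sum_kw_k<\infty$. Consider the L\'evy process given by a unit vector $b$ and
\[
 n(y):=\sum_k(w_k+r_k)\,r_k^{-d-1}\,1_{\{0<|y|\le r_k\}} .
\]
This kernel is radially decreasing, so (M) holds. Further, $\int n(y)\,dy=\infty$ and $m:=\int|y|\,n(y)\,dy<\infty$. Since $h(\cdot,r)\le(m+1)/r$, the inequalities (\ref{weights}) hold with the weights $w_k/(m+1)$. But $b_0=b\ne0$, and hence (H) fails.
\end{example}

\section{Application to unimodal kernels}\label{unimodal}

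Finally, we replace the power in (\ref{stable}) by an arbitrary decreasing function, without any scaling or doubling condition. The divergence of the series will come from the following elementary fact.

\begin{lemma}\label{abel}
Let $\mu$ be an infinite measure on $(0,1)$ with $\int s\,\mu(ds)<\infty$, and let $\Phi(r):=\int(s\wedge r)\,\mu(ds)$. Then
\[
 \int_{(0,a)}\frac s{\Phi(s)}\,\mu(ds)=\infty\qquad\text{for every }a\in(0,1).
\]
\end{lemma}

\begin{proof}
Otherwise the integral is at most $1/2$ for some $a$. The function $\Phi$ is increasing and $\Phi(s)/s$ is decreasing. Hence $s\wedge r\le\Phi(r)\,s/\Phi(s)$ for all $r,s\in(0,1)$, and therefore
\[
 \Phi(r)\le\tfrac12\Phi(r)+r\,\mu([a,1)).
\]
So $\Phi(r)/r$ is bounded. However, $\Phi(r)/r\uparrow\mu((0,1))=\infty$ as $r\downarrow0$.
\end{proof}

\begin{theorem}\label{uni}
Let $j\colon(0,\infty)\to[0,\infty)$ be decreasing. Let $\sigma$ be a Borel function on $\reald$ with values in the invertible $d\times d$ matrices such that $\sigma$ and $\sigma^{-1}$ are bounded. Suppose that
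\[
 n(x,y)\approx j(|\sigma(x)^{-1}y|),\qquad x\in\reald,\ 0<|y|<1 .
\]
Then each of the statements {\rm(1)} and {\rm(2)} in Theorem \ref{main} is equivalent to
\begin{itemize}
\item[\rm(3$'$)] $\int_0^1s^dj(s)\,ds=\infty$, or this integral is finite and $\{b_0\ne0\}$ has potential zero.
\end{itemize}
\end{theorem}

\begin{proof}
If (3$'$) fails, then (1) and (2) fail, by Proposition \ref{drift} with $V:=\reald$. So let us assume (3$'$) and verify (M) and (D).

If $\kappa\,\|\sigma(x)\|\,\|\sigma(x)^{-1}\|\le1$ and $y,y',t$ are as in (M), then
\[
 |\sigma(x)^{-1}y'|\le(1-t)\,|\sigma(x)^{-1}y|+\kappa t\,\|\sigma(x)^{-1}\|\,|y|\le|\sigma(x)^{-1}y| .
\]
Hence (M) holds for small $\kappa$.

There is $c\ge1$ such that the decreasing function $J(s):=j(s/c)$ satisfies
\begin{equation}\label{sandwich}
 c^{-1}J(c^2|y|)\le n(x,y)\le c\,J(|y|),\qquad x\in\reald,\ 0<|y|<1 .
\end{equation}
Let $\gamma:=2$ if the integral in (3$'$) is infinite, and $\gamma:=1$ otherwise. On $(0,1)$ we define
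\[
 \mu(ds):=s^{d+\gamma-2}J(s)\,ds .
\]
By (\ref{sandwich}) and our standing assumptions on $n$, the measure $\mu$ satisfies the hypotheses of Lemma \ref{abel} in both cases.

If $\gamma=2$, let $Z:=\emptyset$. Then $|b_r|\le C(1+\mu([r,1)))\le C(1+\Phi(r)/r)$. If $\gamma=1$, let $Z:=\{b_0\ne0\}$. For $x\notin Z$, we then have $b_r(x)=\int_{|y|<r}y\,n(x,y)\,dy$, and hence $|b_r(x)|\le C\Phi(r)$. In both cases $1\wedge(s/r)^2\le r^{-\gamma}s^{\gamma-1}(s\wedge r)$ and $\Phi(r)\ge r\Phi(1)$. Together, these estimates give
\[
 h(x,r)\le C\,r^{-\gamma}\Phi(r),\qquad x\notin Z,\ 0<r<1 .
\]
So (\ref{weights}) holds with
\[
 w_k:=\delta\,r_k^{d+\gamma}\,J(c^2r_k)/\Phi(r_k)
\]
for some $\delta>0$. Since $J$ is decreasing and $\Phi$ is increasing,
\[
 \int_{c^2r_k}^{2c^2r_k}\frac s{\Phi(s)}\,\mu(ds)\le C\,w_k,\qquad\text{whenever }2c^2r_k<1 .
\]
By Lemma \ref{abel}, $\sum_kw_k=\infty$. Thus Theorem \ref{test} yields (1) and (2).
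\end{proof}

\begin{proof}[Proof of Corollary \ref{sde}]
Let $j(|y|)$ be the L\'evy density of $(Y_t)$. By It\^o's formula and the symmetry of this density, (\ref{mp}) holds with the given $b$ and
\[
 n(x,y)=j(|\sigma(x)^{-1}y|)/|\det\sigma(x)| .
\]
The process $(Y_t)$ has bounded variation if and only if $\int_0^1s^dj(s)\,ds<\infty$, and then $b_0=b$. So the statement is a special case of Theorem \ref{uni}.
\end{proof}

\begin{remark}
The monotonicity of $j$ cannot be omitted in Theorem \ref{uni}, not even for constant coefficients. Indeed, \cite[Corollary 1.2]{Su1} provides a real L\'evy process of bounded variation without drift which violates (H), although its L\'evy density is comparable to an even function.
\end{remark}

\end{document}
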